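# Classification of Kantowski-Sachs and all Bianchi space-times according to their proper conformal vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the non conformally flat spatially homogeneous space-times which admit a conformal vector field other than a Killing field. The metric may be of Kantowski-Sachs type or of any Bianchi type, and it need not be diagonal or rotationally symmetric. Up to a conformal factor depending on time, all such metrics belong to eight explicit families. For each type we also find every possible dimension of the conformal algebra and the largest number of independent proper conformal vector fields.

## 1. INTRODUCTION

Conformal vector fields give first integrals for light rays, and they have been sought in homogeneous cosmologies one class at a time. Shabbir, Khan and Ramzan [1] gave two families of Kantowski-Sachs and rotationally symmetric Bianchi III metrics with a proper conformal vector field. Apostolopoulos and Tsamparlis [2] treated all hypersurface homogeneous locally rotationally symmetric (LRS) space-times. Without rotational symmetry, the closest results known to us concern diagonal metrics of Bianchi type I [3,4] and of types III and V [5].

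In this paper we solve the problem for all Bianchi types and arbitrary spatial metrics, with no field equations imposed. The classification also shows that the diagonal lists in [5], which allow at most one proper conformal vector field, are incomplete. We use the idea of rescaling the metric so that conformal fields become Killing fields [6,7], which was applied to type I in [3]. Homogeneous space-times with isotropy are themselves known [8,9,10]. Our task is to find all the ways in which they can be sliced by the spacelike orbits of a subgroup.

Throughout, $M$ is a smooth four dimensional space-time with metric $g$ of signature $(-,+,+,+)$. It is non conformally flat in the sense of [1], that is, the Weyl tensor vanishes on no non-empty open set. A vector field $X$ is conformal if

$$L_Xg=2\psi g. \qquad (1)$$

It is Killing if $\psi=0$, homothetic if $\psi$ is constant, and proper otherwise. We write $\mathfrak c$ for the Lie algebra of conformal fields and $\mathfrak k$ for the subalgebra vanishing at a chosen point $p$. The number of independent proper conformal fields is the codimension in $\mathfrak c$ of the homothetic fields. A prime on a Lie algebra denotes its derived algebra, and $\mathfrak{aff}$ is the non-abelian two dimensional algebra.

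We use four known results.

**(R1)** [11, Theorem 1.1 and Section 3.1], see also [6,7,12,13]. Let $M$ be simply connected and $\mathfrak c$ transitive. Then local conformal fields extend to $M$. Either $\mathfrak c$ is the Killing algebra of a metric conformal to $g$, or $g$ is locally conformal to a homogeneous plane wave. In the second case the wave can be chosen so that $\mathfrak c=\mathbb R^2\ltimes\mathfrak{heis}_5$ consists of homothetic fields. The Heisenberg ideal is tangent to the wave fronts and has a null centre, and one element of $\mathbb R^2$ acts on it with eigenvalues $1$ and $2$.

**(R2)** [14]. The subalgebra of $\mathfrak{so}(1,3)$ annihilating a non-zero Weyl tensor is zero for Petrov types I, II and III. It is spanned by a boost and a commuting rotation for type D, and by two null rotations for type N.

**(R3)** [8, Chapter 12], or [10, Proposition 6.4] with [15, Theorem 2.3]. A homogeneous space-time whose isotropy algebra is spanned by two null rotations is either a plane wave or has the Killing algebra $\mathfrak{sl}_2\ltimes\mathfrak{heis}_3$ of Defrise's metric. Here $\mathfrak{sl}_2$ acts in the standard way.

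**(R4)** [16]. Let $\mathfrak h\subset\mathfrak a$ be a subalgebra of codimension one, and let $\mathfrak i$ be the largest ideal of $\mathfrak a$ contained in $\mathfrak h$. Then $\mathfrak a/\mathfrak i$ is $\mathbb R$, $\mathfrak{aff}$ or $\mathfrak{sl}_2$. Correspondingly, $\mathfrak h/\mathfrak i$ is zero, a line which is not an ideal, or a Borel subalgebra.

## 2. Main Results

Let $M=I\times\Sigma$, with $I$ an interval, and

$$g=-dt^2+\gamma(t). \qquad (2)$$

In the Bianchi case $\Sigma$ is a simply connected three dimensional Lie group $G$ and $\gamma=\gamma_{ij}(t)\,\omega^i\omega^j$, where the $\omega^i$ are left invariant forms. In the Kantowski-Sachs case $\Sigma=\mathbb R\times S^2$, and $\gamma(t)$ is invariant under translations and rotations. We denote by $\mathfrak h$ the corresponding algebra of three or four Killing fields. The hypersurfaces of constant $t$ are called slices.

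For $X=X^0\partial_t+Y$, with $Y$ tangent to the slices, equation (1) reads

$$\partial_tX^0=\psi,\qquad \partial_tY=\operatorname{grad}_\gamma X^0,\qquad X^0\dot\gamma+L_Y\gamma=2\psi\gamma. \qquad (3)$$

A conformal field which is everywhere tangent to the slices is therefore Killing.

**Theorem 1.** *A non conformally flat space-time (2) admits a conformal vector field which is not everywhere tangent to the slices if and only if it can be written as*

$$g=\Omega(s)^2\,\tilde g, \qquad (4)$$

*where $s$ is a time coordinate labelling the slices, $\Omega>0$ is arbitrary, and $\tilde g$ is one of the metrics below. In particular, every space-time (2) with a proper conformal or proper homothetic vector field is in this list.*

In Cases (1) to (4), $\tilde g=\eta_{ab}\theta^a\theta^b$, where $\eta$ is any constant Lorentzian matrix and $s$ ranges over an interval on which $ds$ is timelike. Conformally flat members are to be discarded. An LRS metric may have several Bianchi types, and the type quoted is one of them.

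**Case (1)** (any Bianchi type). For a derivation $D$ of the Lie algebra of $G$,

$$\theta^0=ds,\qquad (\theta^1,\theta^2,\theta^3)^T=e^{-sD}\omega,\qquad X=\partial_s+Y_D. \qquad (5)$$

Here $Y_D$ generates the automorphisms of $G$ defined by $D$, so that $L_{Y_D}\omega=D\omega$.

**Case (2)** (types I to VII). Let $A,B$ be real $2\times2$ matrices with $BA-AB=B$, and let $v\in\mathbb R^2$. With coordinates $(s,x,y)$, $y\in\mathbb R^2$, and $G=\mathbb R^2\rtimes_A\mathbb R$,

$$\theta^0=ds-s\,dx,\quad \theta^1=dx,\quad (\theta^2,\theta^3)^T=(1-sB)e^{-xA}dy-\left(sv-\tfrac12s^2Bv\right)dx,$$

$$X=e^x\partial_s+\Big(By+\int_0^xe^{u(1+A)}v\,du\Big)\cdot\partial_y. \qquad (6)$$

**Case (3)** (type III).

$$\theta^0=ds-s\,dx,\quad\theta^1=dx,\quad\theta^2=dy,\quad\theta^3=e^ydz,\qquad X=e^x\partial_s. \qquad (7)$$

**Case (4)** (type III).

$$\theta^0=ds+e^{-x}dy,\quad\theta^1+i\theta^2=e^{is}(dx+ie^{-x}dy),\quad\theta^3=dz,$$

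$$X=e^x\partial_s+y\partial_x+\tfrac12(y^2-e^{2x})\partial_y. \qquad (8)$$

**Case (5)** (type I). For a constant $c\ne0$,

$$\tilde g=-ds^2+\cosh^2\!s\,dx^2+(dy+c\sinh s\,dx)^2+dz^2. \qquad (9)$$

There are two fields $X$, the real and imaginary parts of

$$e^{ix}(\partial_s+i\tanh s\,\partial_x+ic\operatorname{sech}s\,\partial_y).$$

**Case (6)** (type III). For $s>0$ and constants $b\neq0,1$ and $c$ with $c(b-2)=0$,

$$\tilde g=-ds^2+\sinh^2\!s\,dx^2+\cosh^2\!s\,dy^2+\left(e^{bx}\sinh^b\!s\,dz+c\cosh^2\!s\,dy\right)^2. \qquad (10)$$

There are two fields $X$, the real and imaginary parts of

$$e^{x+iy}\left(\partial_s-\coth s\,\partial_x+i\tanh s\,\partial_y+ice^{-2x}\coth s\,\partial_z\right).$$

**Case (7)** (type VIII). Let $0<\lambda<1$, and let $d\omega^1=-\omega^2\wedge\omega^3$, $d\omega^2=\omega^1\wedge\omega^3$, $d\omega^3=\omega^1\wedge\omega^2$. Then

$$\tilde g=(1-\lambda)\left[-\lambda\,ds^2+(\omega^1)^2\right]+\lambda(\sinh s\,\omega^2+\cosh s\,\omega^3)^2+(\cosh\lambda s\,\omega^2+\sinh\lambda s\,\omega^3)^2. \qquad (11)$$

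This is locally the product of a de Sitter surface and a hyperbolic plane, in the coordinates (15) below. The fields $X$ are the three Killing fields of the de Sitter factor.

**Case (8)** (Kantowski-Sachs, and LRS types I and III). Let $d\sigma^2$ be a surface metric of constant curvature $\epsilon$, and let $S(s)>0$ satisfy $S''=\kappa S$ with a constant $\kappa\neq-\epsilon$. Then

$$\tilde g=-ds^2+S^2dx^2+d\sigma^2,\qquad X=f\partial_s+\Big(f'\int_{s_0}^s\frac{ds}{S^2}-\frac{S'(s_0)}{S(s_0)}\int f\,dx\Big)\partial_x. \qquad (12)$$

Here $f(x)$ is any solution of $f''=(S'^2-SS'')f$, an equation whose coefficient is constant.

In every case $X$ is Killing for $\tilde g$, so its conformal factor for $g$ is

$$\psi=X(s)\,\Omega'/\Omega. \qquad (13)$$

Hence $X$ is proper in Case (1) exactly when $\Omega'/\Omega$ is not constant. In the other cases it is proper exactly when $\Omega$ is not constant, provided that $f$ is taken non-constant in Case (8).

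Case (1) consists of the conformal rescalings of the familiar self-similar models [17], and Case (8) is contained in [2]. The two families of [1] are Case (8) with $S=e^{-c_1s}$ and $S=1$. The field given there corresponds to $f=1$, and $f=x$ gives a further one. The cases overlap, and we do not list the special parameter values in Cases (1) to (4) at which further conformal fields appear. The next theorem says exactly how large the algebra can become.

**Theorem 2.** *For non conformally flat space-times (2), the possible dimensions of $\mathfrak c$ and the largest number of independent proper conformal vector fields are as follows. Every entry is attained, for each value of the group parameter $h$ where there is one.*

| Type | $\dim\mathfrak c$ | Largest number of proper fields |
|---|---|---|
| Kantowski-Sachs | 4, 6 | 2 |
| I | 3, 4, 5, 6 | 2 |
| II, VII$_h$ ($h\neq0$) | 3, 4, 5, 7 | 4 |
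| III, VI$_0$, VI$_h$, VII$_0$ | 3, 4, 5, 6, 7 | 4 |
| IV | 3, 4, 7 | 4 |
| V, VIII | 3, 4, 5, 6 | 3 |
| IX | 3, 4, 5 | 1 |

The proofs rest on two lemmas.

**Lemma 1.** *A subalgebra $\mathfrak a$ with $\mathfrak h\subset\mathfrak a\subset\mathfrak c$ is either tangent to all slices or transitive at every point.*

*Proof.* The flows of $\mathfrak h$ preserve $\mathfrak a$, so along a given slice $\mathfrak a$ is either everywhere tangent or everywhere transitive. The set of times at which it is tangent is closed. We show that it is open.

Let $\mathfrak a$ be tangent to the slice through $p$, and let $X\in\mathfrak a\cap\mathfrak k$. The linear part of $X$ at $p$ preserves a spacelike hyperplane, so it is $\psi(p)$ times the identity plus a spatial rotation.

Suppose $\psi(p)\neq0$, and scale $X$ so that $\psi(p)=-1$. In suitable coordinates its flow $\varphi_r$ preserves a small ball for $r\geq0$, and there

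$$|d\varphi_r|\le e^{-(1-\varepsilon)r},\qquad |d\varphi_r^{-1}|\le e^{(1+\varepsilon)r}$$

with $\varepsilon<1/2$. Invariance of $C^a{}_{bcd}$ bounds this tensor on the ball by a constant times $e^{-(2-4\varepsilon)r}$. It therefore vanishes on the ball, which is excluded. Thus $\psi(p)=0$.

Since $\mathfrak a=\mathfrak h+(\mathfrak a\cap\mathfrak k)$ and $p$ is arbitrary, every $X\in\mathfrak a$ has $\psi=0$ on the slice. The trace of the last equation in (3) is

$$X^0\operatorname{tr}(\gamma^{-1}\dot\gamma)+2\operatorname{div}Y=6\psi.$$

The operator $\operatorname{div}$ does not depend on $t$, by homogeneity. On the slice, $X^0$, $\partial_tX^0$ and $\partial_tY$ vanish by (3). Differentiating in $t$ gives $\partial_t\psi=0$, so $d\psi=0$ there.

The flow of $X\in\mathfrak a\cap\mathfrak k$ thus fixes $p$ and $\partial_t|_p$, and rescales $g$ by a factor equal to $1$ to first order at $p$. Conformal geodesics solve a conformally invariant system of ordinary differential equations, whose data are a point, a tangent vector and a one-form [18]. The flow preserves the data $(p,\partial_t,0)$, so it fixes the corresponding curve pointwise near $p$. Hence all of $\mathfrak a\cap\mathfrak k$ vanishes along a curve crossing the nearby slices, and the orbits of $\mathfrak a$ there have dimension at most three. ∎

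In the Bianchi case, call a four dimensional transitive subalgebra $\mathfrak a\supset\mathfrak h$ of $\mathfrak c$ an *extension*.

**Lemma 2.** *If there is an extension, then $g$ belongs to one of Cases (1) to (4).*

*Proof.* By Lemma 1, a basis of $\mathfrak a$ is a frame on the simply connected manifold $M$. There is thus an $\mathfrak a$-invariant coframe $\theta^a$ satisfying the Maurer-Cartan equations of $\mathfrak a$. The components of $g$ in this coframe have constant ratios, so $g=\Omega^2\eta_{ab}\theta^a\theta^b$. The function $\Omega$ is constant on slices because $\mathfrak h$ is Killing.

The coframe defines a $G$-equivariant local diffeomorphism from $M$ to the simply connected group of $\mathfrak a$. In each case below, $(s,\Gamma)\mapsto\Gamma\exp(sE)$ identifies this group with $\mathbb R\times G$, for a suitable $E\notin\mathfrak h$. So $M$ is identified with $J\times G$ for an interval $J$. It remains to compute the Maurer-Cartan form for the three possibilities in (R4).

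If $\mathfrak a/\mathfrak i=\mathbb R$, then $\mathfrak h$ is an ideal. With $D=\operatorname{ad}E$ the form is $E\,ds+e^{-sD}\omega$, which is (5).

If $\mathfrak a/\mathfrak i=\mathfrak{aff}$, choose $H\in\mathfrak h$ and $E$ with $[E,H]=E+v$, $v\in\mathfrak i$. Suppose $\mathfrak i$ is abelian, and let $A,B$ be the restrictions of $\operatorname{ad}H,\operatorname{ad}E$ to it. The Jacobi identity is $BA-AB=B$, which forces $B^2=0$. At $\exp(y)\exp(xH)\exp(sE)$ the form is

$$E\,ds+e^{-s\operatorname{ad}E}\left(H\,dx+e^{-xA}dy\right),$$

and its components are those in (6). Suppose instead that $\mathfrak i=\mathfrak{aff}$. This algebra has no centre and only inner derivations, so $\mathfrak a$ is the direct sum of $\mathfrak i$ and its centralizer. This gives (7).

If $\mathfrak a/\mathfrak i=\mathfrak{sl}_2$, then $\mathfrak a=\mathfrak{sl}_2\oplus\mathbb R$, and $\mathfrak h$ is the sum of a Borel subalgebra and $\mathbb R$. Taking $E$ elliptic, the Iwasawa decomposition gives (8). ∎

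**Proof of Theorem 1**

Sufficiency follows by differentiation. In Cases (1) to (4) one has $L_X\theta^a=0$, where in Case (2) one uses $e^{-xA}B=e^xBe^{-xA}$ and $B^2=0$. In the other cases $L_X\tilde g=0$.

For necessity, $\mathfrak c$ is transitive by Lemma 1. We look for extensions using two observations.

- **(E1)** If $Z$ spans an ideal of $\mathfrak c$ and $Z(p)$ is not tangent to the slice, then $\mathfrak h+\mathbb RZ$ is an extension. This applies whenever $Z(p)$ is null or timelike.
- **(E2)** If $\mathfrak h$ is solvable and has only real eigenvalues on $\mathfrak c/\mathfrak h$, Lie's triangularization theorem gives a four dimensional subalgebra containing $\mathfrak h$. It is an extension unless it contains a spatial rotation in $\mathfrak k$.

In the plane wave alternative of (R1), $\mathfrak c$ is solvable, so $\mathfrak h$ is a Bianchi algebra, and (E1) applies to the null centre of $\mathfrak{heis}_5$.

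From now on $\mathfrak c$ is the Killing algebra of $\tilde g=\Omega(t)^{-2}g$. This metric is not a plane wave, since a plane wave has a proper homothety. Being locally homogeneous, it is analytic, as are its Killing fields. Its spatial components are scalar products of Killing fields along a normal geodesic, so they are analytic in proper time. It therefore suffices to derive Cases (5) to (8) near $p$.

If $\mathfrak k=0$, then $\mathfrak c$ is an extension. Otherwise (R2) leaves the following five possibilities. For Kantowski-Sachs metrics $\mathfrak k$ contains a rotation, so only (a) and (c) concern them.

**(a) $\mathfrak k$ contains both a boost $K_1$ and a rotation $K_2$.**

The weight decomposition is $\mathfrak c=\mathfrak k\oplus P_1\oplus P_2$, with $P_1$ a timelike and $P_2$ a spacelike plane. Comparing weights gives $[P_1,P_2]=0$ and $[P_i,P_i]\subset\mathfrak k$. By the Jacobi identity, $[P_i,P_i]$ acts trivially on the other plane. Hence $\mathfrak c=\mathfrak s_1\oplus\mathfrak s_2$ with $\mathfrak s_i=\mathbb RK_i+P_i$, and $\tilde g$ is a product of two surfaces of constant curvature, not both flat. Here $\mathfrak s_1$ is $\mathfrak{sl}_2$ or $\mathfrak e(1,1)$, and $\mathfrak s_2$ is $\mathfrak{so}(3)$, $\mathfrak e(2)$ or $\mathfrak{sl}_2$.

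Let $\mathfrak h_i$ be the projection of $\mathfrak h$ to $\mathfrak s_i$. Since the slices are spacelike, $\dim\mathfrak h_2\geq2$.

If $\dim\mathfrak h_1=1$, each slice is the product of the second surface with an orbit of a spacelike Killing field of the first. This is Case (8). It includes the Kantowski-Sachs case, where $\mathfrak s_2=\mathfrak{so}(3)\subset\mathfrak h$.

Let $\dim\mathfrak h_1\geq2$ and let $\mathfrak h$ be solvable. Then $\mathfrak h_2\neq\mathfrak e(2)$, because no quotient of $\mathfrak e(2)$ of dimension at least two embeds in $\mathfrak s_1$. All eigenvalues are therefore real, and (E2) gives a four dimensional subalgebra. If it were tangent to the slices, it would contain $K_2$, hence $P_2$, hence $\mathfrak s_2$. This would force $\dim\mathfrak h_1=1$. So it is an extension.

If $\mathfrak h$ is simple, both projections are non-zero and are therefore isomorphisms onto $\mathfrak{sl}_2$. Every automorphism of $\mathfrak{sl}_2$ is induced by an isometry of the hyperbolic plane, so we may take $\mathfrak h$ to be diagonal. Up to scale,

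$$\tilde g=\lambda\,d\mathbf x\cdot d\mathbf x+d\mathbf y\cdot d\mathbf y,\qquad \mathbf x,\mathbf y\in\mathbb R^{1,2},\quad\mathbf x\cdot\mathbf x=1,\quad\mathbf y\cdot\mathbf y=-1, \qquad (14)$$

where $\lambda<0$ describes an anti-de Sitter factor. The slices are level sets of $u=\mathbf x\cdot\mathbf y$, whose gradient has squared norm $(1+u^2)(1-1/\lambda)$. They are spacelike exactly when $0<\lambda<1$. Put

$$\mathbf x=\Gamma(\sinh s,\cosh s,0)^T,\qquad\mathbf y=\Gamma(\cosh\lambda s,\sinh\lambda s,0)^T,\qquad\Gamma\in SO_0(1,2). \qquad (15)$$

Let $\omega^1,\omega^2,\omega^3$ be the components of $\Gamma^{-1}d\Gamma$ along the $01$ boost, the $02$ boost and the $12$ rotation. Then (14) becomes (11), which is Case (7).

**(b) $\mathfrak k$ is spanned by a combination $K$ of a boost and a rotation, both non-zero.**

As in (a), $\mathfrak c=\mathbb RK\oplus P_1\oplus P_2$ with $[P_1,P_2]=0$ and $[P_i,P_i]\subset\mathbb RK$. Since $K$ acts non-trivially on both planes, the Jacobi identity gives $[P_i,P_i]=0$. Then $\tilde g$ has a transitive abelian Killing algebra and is flat, which is excluded.

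**(c) $\mathfrak k$ is spanned by a pure boost or a pure rotation $K$.**

Let $P$ be the plane on which $\operatorname{ad}K$ is invertible, and $\mathfrak z$ its generalized null space. Then $[K,\mathfrak z]\subset\mathbb RK$. A relation $[\xi,K]=K$ would make $\operatorname{ad}K$ nilpotent, so $\mathfrak z$ centralizes $K$.

Each element of $\mathfrak z$ acts on $P$ as $\alpha+\beta\operatorname{ad}K$, where $\alpha,\beta$ are linear forms on $\mathfrak z$. Put $V=\ker\beta$. Then $\mathfrak z=\mathbb RK\oplus V$ and $\mathfrak z'\subset V$, and the planes $V$ and $P$ are orthogonal at $p$. Write $[P,P]=\mathbb RZ$, where $Z\in\mathfrak z$ may vanish. The Jacobi identity gives

$$[\xi,Z]=2\alpha(\xi)Z\qquad(\xi\in\mathfrak z). \qquad (16)$$

Note that $\mathfrak c$ cannot be the direct sum of $V$ and an ideal $\mathbb RK+P$. In that event $\tilde g$ would be a product of homogeneous surfaces and would have six Killing fields.

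**(c1)** Suppose $Z\notin V$. Then (16) gives $\alpha=0$. So $\mathfrak s=P+\mathbb RZ$ is simple, and $\mathfrak c=\mathfrak s\oplus V$. By the last remark $K\notin\mathfrak s$, which excludes Kantowski-Sachs metrics. The component of $K$ in $V$ is non-zero and central, so $V$ is abelian.

If $K$ is a rotation, $V$ contains a timelike vector and (E1) applies.

If $K$ is a boost, then $\mathfrak s=\mathfrak{sl}_2$. When $\mathfrak h=\mathfrak s$, adding a line of $V$ gives a four dimensional subalgebra, and this is an extension because $\mathfrak k$ contains no rotation. When $\mathfrak h$ projects into a Borel subalgebra, (E2) applies.

The remaining possibility is $\mathfrak h=\mathfrak{so}(2)\oplus V$. The fields in $V$ are central, so they have constant scalar products. The quotient by $V$ is a Lorentzian surface with Killing algebra $\mathfrak{sl}_2$ and a spacelike elliptic Killing field. Up to scale, its metric is therefore $-ds^2+\cosh^2\!s\,dx^2$. The planes orthogonal to $V$ define a connection whose curvature is invariant, and so is a constant vector times the area form. In an $\mathfrak h$-invariant gauge, after a rotation of $V$, we obtain (9). This is Case (5).

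**(c2)** Suppose $Z\in V$. Choose a basis $H,E$ of $V$ with

$$[H,E]=bE,\qquad\alpha(E)=0,\qquad Z\in\mathbb RE,$$

and put $a=\alpha(H)$. This is possible by (16), which also gives $b=2a$ when $Z\neq0$. Both $\mathbb RE$ and $\mathfrak n=P+\mathbb RE$ are nilpotent ideals, and $\mathfrak c'\subset\mathfrak n$. In particular $\mathfrak c$ is solvable. If $K$ is a boost, all eigenvalues are real and (E2) applies.

Let $K$ be a rotation. If $a=0$, then $Z\ne0$, since otherwise we have the excluded direct sum. So $b=0$, the plane $V$ is central, and (E1) applies. We may thus assume $a\neq0$ and, by (E1), that $E(p)$ is tangent to the slice.

If $E\notin\mathfrak h$, then $\mathfrak h+\mathbb RE$ is a four dimensional tangent subalgebra and so contains $K$. The tangent space of the slice is then invariant under $K$, and it equals $\mathfrak n(p)$. By Lemma 1, the ideal $\mathfrak n$ consists of Killing fields of $g$ acting simply transitively on the slices. We use it in place of $\mathfrak h$, and $\mathbb RH+\mathfrak n$ is an extension.

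If $E\in\mathfrak h$, consider the image of $\mathfrak h$ in $\mathfrak c/\mathfrak n$. If it has dimension at most one, then $\mathfrak h\cap P$ is non-zero. Either $\mathfrak h=\mathfrak n$, or $\mathfrak h\cap P$ is a line which $\mathfrak h$ preserves modulo $E$, so that $\beta$ vanishes on the image. In both situations $\mathbb RH+\mathfrak n$ is an extension.

If the image has dimension two, then $\mathfrak h/\mathbb RE$ is an abelian complement of $P$ in the similarity algebra of the plane. After conjugation by an element of $\exp P$, we have $\mathfrak h=\operatorname{span}(H,K,E)$. Choose $H$ orthogonal to $E$, and scale $H$ and $\tilde g$ so that $a=1$ and $H$ is a unit vector. The invariant metric on the group of $\mathbb RH+\mathfrak n$ is

$$\tilde g=-dr^2+e^{2r}|dw|^2+e^{2br}\big(dz+c\operatorname{Im}(\bar w\,dw)\big)^2,\qquad w\in\mathbb C,\quad c(b-2)=0. \qquad (17)$$

For $c=0$, the metric $e^{-2r}\tilde g$ is the product of a Euclidean plane with a surface which is flat exactly when $b=0$ or $1$. These two values are therefore excluded. The orbits of $\mathfrak h$ are the level sets of $e^r|w|$, and they are spacelike where $e^r|w|>1$. The substitution

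$$e^r=e^x\sinh s,\qquad w=e^{-x+iy}\coth s$$

turns (17) into (10). This is Case (6).

**(d) $\mathfrak k$ is spanned by a null rotation $N$.**

Put $\delta=\operatorname{ad}N$. It is nilpotent, and on $\mathfrak c/\mathfrak k$ it has Jordan blocks of sizes three and one. There the image of $\delta^2$ is a null line, and its kernel is the orthogonal null hyperplane.

If $\mathfrak c$ is not solvable, it is either $\mathfrak{sl}_2\ltimes\mathbb R^2$ or a direct sum $\mathfrak s\oplus\mathfrak r$ with $\mathfrak s$ simple and $\dim\mathfrak r=2$.

The first is impossible. If $N\in\mathbb R^2$, then $\delta^2=0$. Otherwise $N=e+v$ for a standard triple $(e,h,f)$ and some $v\in\mathbb R^2$. If $ev=0$, then $N$ is conjugate to $e$ and $\delta^2\mathfrak c=\mathfrak k$. If $ev\neq0$, then $\delta^3f=3ev\notin\mathfrak k$. Each outcome contradicts the Jordan form.

In the direct sum write $N=N_s+N_r$. Since $\delta^2$ vanishes on $\mathfrak r$, the element $N_s$ is non-zero and nilpotent. So $\mathfrak s=\mathfrak{sl}_2$ and $\delta^2\mathfrak c=\mathbb RN_s$. Thus $N_r(p)=-N_s(p)$ is a non-zero null vector, and $\mathfrak h\ne\mathfrak{so}(2)\oplus\mathfrak r$. The other possibilities for $\mathfrak h$ have extensions, as in (c1).

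Now let $\mathfrak c$ be solvable, with nilradical $\mathfrak n$. Choose $U$ with $\delta^2U\notin\mathfrak k$, and put $Y=\delta U$ and $L=\delta Y$. Then $N,Y,L$ are independent elements of $\mathfrak n$, and $L(p)$ is null. Also $\delta L=0$, since $\delta L\in\mathbb RN$ and $\operatorname{ad}L$ is nilpotent.

If $\dim\mathfrak n=5$, then (E2) applies. If $\dim\mathfrak n=3$, then $\mathfrak n$ is a Heisenberg algebra with centre $\mathbb RL$. If $\dim\mathfrak n=4$ and $U$ can be chosen in $\mathfrak n$, then $\mathfrak n$ is filiform and $[\mathfrak n,\mathfrak n']=\mathbb RL$. In the last two situations $\mathbb RL$ is an ideal of $\mathfrak c$, and (E1) applies.

It remains to exclude $\mathfrak n=\operatorname{span}(N,Y,L,W)$ with $\delta W=0$. Here $\delta\mathfrak n=\mathbb RL$ and $\delta^2\mathfrak n=0$. Since $[U,Y]$ and $[U,W]$ lie in $\mathfrak n$,

$$[Y,L]=\delta^2[U,Y]=0,\qquad[L,W]=\delta^2[U,W]=0,\qquad[Y,W]=\delta[U,W]\in\mathbb RL.$$

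Adding a multiple of $N$ to $W$, we make $L,Y,W$ commute. Their orbits near $p$ are those of the ideal $\mathfrak n$, which are null hypersurfaces. The field $L$ spans the ideal $\mathfrak n'$, so it is everywhere null and generates these hypersurfaces.

Take coordinates with $L=\partial_v$, $Y=\partial_{y^1}$ and $W=\partial_{y^2}$. All metric coefficients depend only on the remaining coordinate $u$. Shifting $v$ and $y^A$ by functions of $u$, and reparametrizing $u$, gives

$$\tilde g=2\,du\,dv+q_{AB}(u)\,dy^Ady^B. \qquad (18)$$

This is a plane wave, which is excluded.

**(e) $\mathfrak k$ is spanned by two null rotations.**

By (R3), $\mathfrak c=\mathfrak{sl}_2\ltimes\mathfrak{heis}_3$. Its central generator is non-zero at $p$ and is fixed by both null rotations, so it is null. Hence (E1) applies.

Together with Lemma 2, this proves Theorem 1. ∎

**Proof of Theorem 2**

If $\mathfrak c$ is tangent to the slices, then $\mathfrak k\subset\mathfrak{so}(3)$ has dimension at most one by (R2), so $\dim\mathfrak c\le4$. Otherwise the preceding proof shows that the dimension is four when $\mathfrak k=0$, five in (c) and (d), six in (a) and (e), and seven for plane waves. A Kantowski-Sachs metric with transitive $\mathfrak c$ occurs only in (a). We first exclude the values missing from the Bianchi rows.

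*Dimension seven excludes I, V, VIII and IX.* The last two are not solvable. For the first two, put $\mathfrak w=\mathfrak h\cap\mathfrak{heis}_5$. It contains $\mathfrak h'$, and it has dimension one or two because the wave fronts are null.

If $\dim\mathfrak w=1$, then $\mathfrak h$ maps onto $\mathfrak c/\mathfrak{heis}_5$, so by (R1) one of its elements acts invertibly on $\mathfrak w$. Then $\dim\mathfrak h'=1$, which fits neither type.

If $\dim\mathfrak w=2$, then $\mathfrak w$ is abelian, and together with the null centre it puts the wave in the form (18). The remaining generator $\xi$ of $\mathfrak h$ is homothetic and transverse to the wave fronts, and it acts on $\mathfrak w$ as a scalar. Hence $\xi(q_{AB})$ is a constant multiple of $q_{AB}$. So $q_{AB}$ is a function of $u$ times a constant matrix, and the wave is conformally flat.

*Dimension six excludes II, IV, VII$_h$ ($h\ne0$) and IX.* Each of these algebras has a unique minimal non-zero ideal. In (a), one of the two projections would therefore be injective, so $\mathfrak h$ would be isomorphic to $\mathfrak s_1$ or $\mathfrak s_2$. Only type IX could occur in this way, and it was excluded in (a).

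In (e), $\mathfrak h$ does not contain the null centre, so $\dim(\mathfrak h\cap\mathfrak{heis}_3)\le1$. Either $\mathfrak h\cong\mathfrak{sl}_2$, or $\mathfrak h$ projects onto a Borel subalgebra and acts on $\mathfrak h'$ with eigenvalues in the ratio $2:1$. These are types VIII and VI$_h$. In particular, type I does not occur in (e).

*Dimension five excludes IV.* For type IV, $\mathfrak h'$ is abelian of dimension two, and some $\xi\in\mathfrak h$ acts on it as a Jordan block with non-zero eigenvalue. The argument with the minimal ideal excludes the direct sums in (c1) and (d).

In (c2) we have $\mathfrak h'\subset\mathfrak n$. If $Z=0$, every element acts semisimply on $\mathfrak n$, which is a contradiction. If $Z\neq0$, then $\mathfrak h'$ is spanned by $Z$ and a spacelike vector of $P$. This vector is not an eigenvector of $\operatorname{ad}K$, so $\xi$ acts on $\mathfrak n/\mathbb RZ$ as a scalar $\mu$. Its eigenvalues on $\mathfrak h'$ are then $\mu$ and $2\mu$, again a contradiction.

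In the solvable case of (d), $\mathfrak h'\subset\mathfrak n$ and $L\notin\mathfrak h'$. This excludes $\dim\mathfrak n=3$, and $\dim\mathfrak n=5$ is impossible because $\mathfrak h$ is not nilpotent.

Let $\mathfrak n$ be filiform. The centralizer $\mathfrak b$ of $\mathfrak n'$ in $\mathfrak n$ is a three dimensional abelian ideal of $\mathfrak c$, and $\mathfrak n=\mathbb RN\oplus\mathfrak b$. On $\mathfrak b$, the map $\delta$ is a single Jordan block with kernel $\mathbb RL$. If $\mathfrak h'\not\subset\mathfrak b$, the line $\mathfrak h'\cap\mathfrak b$ would lie in this kernel. Hence $\mathfrak b=\mathfrak h'\oplus\mathbb RL$.

On $\mathfrak b$ we have $[\operatorname{ad}\xi,\delta]=a\delta$ for some $a$, so the eigenvalues of $\operatorname{ad}\xi$ are $\mu,\mu+a,\mu+2a$. Two of them agree, so $a=0$ and $\operatorname{ad}\xi=\mu+\mu_1\delta+\mu_2\delta^2$. The Jordan block on $\mathfrak b/\mathbb RL\cong\mathfrak h'$ requires $\mu_1\neq0$. But then every invariant plane contains $L$, a contradiction.

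*Bounds in the last column.* Tangent conformal fields are Killing, so the number of proper fields is at most $\dim\mathfrak c-\dim\mathfrak h$. This gives every entry except those for I and IX.

For type I in dimension six, both $\mathfrak h_i$ are abelian. They cannot both have dimension two, since both factors would then be flat. So we are in Case (8), where four fields are tangent. For type IX in dimension five we are in (c1), with $\mathfrak h=\mathfrak s$ an ideal. Then $\mathfrak h+\mathfrak k$ is a four dimensional tangent subalgebra, by Lemma 1.

We now give examples. For types I to VII write $G=\mathbb R^2\rtimes_A\mathbb R$. Except for types I and V, the matrix $A$ is not scalar, and after conjugation

$$A=\begin{pmatrix}\mu+\sigma&\nu\\-\nu&\mu-\sigma\end{pmatrix},\qquad\sigma\nu\neq0. \qquad (19)$$

*Dimensions three and four.* Suppose $\gamma_{33}=1$ and $\mathfrak c$ is transitive. Then $\tilde g$ has components analytic in its proper time $\tau$, and one of them is $\Omega^{-2}$. So $t=\int\Omega\,d\tau$ is analytic in $\tau$, and $\gamma$ is analytic in $t$. A nowhere analytic $\gamma$ with $\gamma_{33}=1$ therefore has only tangent conformal fields.

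The trace-free part of $\ddot\gamma$ enters the electric Weyl tensor linearly with non-zero coefficient. We can thus choose $\ddot\gamma(t_0)$ so that the Weyl tensor is non-zero near $t_0$. If $\gamma^{-1}\dot\gamma$ has three distinct eigenvalues, no rotation is possible and $\dim\mathfrak c=3$. If $\gamma$ is LRS, then $\dim\mathfrak c=4$. The latter choice is available for Kantowski-Sachs and for types I, II, III, V, VIII and IX.

For the remaining types $\det A\neq0$. Take $g=-dt^2+dx^2+|e^{-xA}dy|^2$ with $A$ as in (19). The Ricci eigenvalues of a slice are

$$-2\mu^2-2\sigma^2,\qquad-2\mu^2\pm2\sigma\sqrt{\mu^2+\nu^2},$$

and they are distinct. The Weyl tensor is purely electric and proportional to the trace-free spatial Ricci tensor, so it has Petrov type I. Thus $\mathfrak k=0$ and $\dim\mathfrak c=4$.

*Dimension five.* The following metrics are homogeneous and not conformally flat, and they have a rotational isotropy. Their algebra has dimension five unless they are products as in (a).

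For types II, III, VIII and IX take $-dt^2+\gamma_0$, where $\gamma_0$ is the standard metric on Nil or $\widetilde{SL}_2$, or a non-round Berger metric. The planes of rotation are not integrable, so these are not such products.

For the other types take (17) with $c=0$ and $b\neq0,1$. The planes of rotation are not totally geodesic, so this is not such a product either. Let $P$ denote the translations of $w$, let $K$ be its rotation, and put $H=-\partial_r+w\partial_w+\bar w\partial_{\bar w}+bz\partial_z$. The subalgebras are as follows.

- $P+\mathbb R(\partial_z+\mu K)$ gives types I and VII$_0$.
- $P+\mathbb R(H+\mu K)$ gives types V and VII$_h$. Its orbits are spacelike where $|bz|e^{br}>1$.
- $\operatorname{span}(H,\partial_{\operatorname{Re}w},\partial_z)$ gives types VI$_0$ and VI$_h$. Its orbits are spacelike where $|\operatorname{Im}w|e^r>1$.

*Dimension six.* Case (8) gives Kantowski-Sachs, I, III and VII$_0$, and Case (7) gives VIII. For V, VI$_0$ and VI$_h$ take

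$$\tilde g=\lambda(-dr^2+e^{2r}dx^2)+dz^2+e^{2z}dy^2,\qquad0<\lambda\neq1, \qquad (20)$$

with $\mathfrak h$ spanned by $\partial_x$, $\partial_y$ and $b(\partial_r-x\partial_x)+\partial_z-y\partial_y$. The orbits are spacelike if $\lambda b^2<1$. The value $b=1$ gives type V, and the other non-zero values give all the types VI.

*Dimension seven.* Take $\tilde g=2\,du\,dv+|e^{-uA}dy|^2$ with $A$ as in (19). Let $\mathfrak h$ be spanned by the $\partial_{y^A}$ and $\partial_u+\partial_v+Ay\cdot\partial_y$, whose orbits are spacelike. At $u=0$ the matrix $R_{uAuB}$ has off-diagonal entries $\pm2\sigma\nu\neq0$. So this homogeneous plane wave is not conformally flat, and $\dim\mathfrak c=7$ by (R1).

*Sharpness of the last column.* For each type take the example of largest dimension and multiply it by $\Omega(s)^2$, with $\Omega$ nowhere analytic. A field $X\in\mathfrak c$ has conformal factor $\tilde\psi+X(s)\Omega'/\Omega$, where $\tilde\psi$ and $X(s)$ are analytic. This can be constant only if $X(s)\equiv0$. So the homothetic fields are exactly the tangent ones.

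The tangent algebra has dimension four in the examples for Kantowski-Sachs, I and IX. It equals $\mathfrak h$ in the others, because no rotation in $\mathfrak k$ preserves the slice. This gives the last column and completes the proof. ∎

For non-constant $\Omega$, Case (6) with $c=0$ is a diagonal Bianchi III metric with two independent proper conformal fields. For nowhere analytic $\Omega$, the rescaled metric (20) with $b=1$ is a diagonal Bianchi V metric with three. These examples establish the statement about [5] made in the introduction.
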